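\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\half}{\frac12}
\newcommand{\eop}{\hfill $\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The L\'evy area of fractional Brownian motion in the Magnen--Unterberger model: explicit limit for all $\alpha\in(0,\frac14]$ and all couplings, and the barrier at $\alpha=\frac16$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
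\end{center}

\begin{quote}
\footnotesize
Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst index $\alpha\le 1/4$. Magnen and Unterberger obtained the convergence in law of its cut-off L\'evy area under a quartic perturbation of the Gaussian measure, for $d=2$, $\alpha\in(1/8,1/4)$, a small coupling constant and an auxiliary boundary term. We prove convergence for all $d$, all $\alpha\in(0,1/4]$ and all couplings, with no boundary term. We also identify the limit: the singular part of the area becomes a fractional Brownian motion of index $2\alpha$, independent of $B$.

Third-order iterated integrals converge if and only if $\alpha>1/6$. Above this threshold the whole rough path converges, at small coupling for the original interaction and at every coupling for its rotation-invariant version. The proofs rest on conditional Gaussian calculus and use no cluster expansion.
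\end{quote}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Consider a fractional Brownian motion (fBm) $B=(B_1,\ldots,B_d)$, $d\ge2$, with Hurst index $\alpha$. To solve differential equations driven by $B$ one needs a {\em rough path} over it, that is, a consistent family of iterated integrals \cite{FV}. For $\alpha>1/4$ the usual smooth approximations provide one. For $\alpha\le1/4$ their L\'evy areas diverge \cite{CQ}. After rescaling, the areas converge to Brownian motions \cite{Unt08,Hai}, but the rescaling destroys the path itself. Rough paths over $B$ do exist \cite{LV}, and explicit ones are given by Fourier normal ordering \cite{Unt10} and by Volterra representations \cite{NT,Xu}. No square-integrable one is a local functional of $B$ (\cite{CF}, see also \cite{Han}).

Magnen and Unterberger \cite{MU1,MU2} proposed to keep the ordinary iterated integrals of the cut-off path and to change its {\em law}. Write the stationary field associated to $B_i$ as a sum of independent scales $\phi_i^j$, with frequencies of order $M^j$, and discard the scales $j>\rho$. Put $f_{s,t}:=f(t)-f(s)$ and $X_i(t):=\sum_j(\phi_i^j)_{0,t}$. The L\'evy area splits as
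\begin{equation}\label{eq:split}
\Area_{il}(s,t):=\int_s^t (X_l)_{s,u}\,dX_i(u)=\int_s^t a(\phi_i,\phi_l)(u)\,du+R_{s,t}(\phi_i,\phi_l),
\end{equation}
see Definition \ref{def:ab}. The term $R$ converges when $\rho\to\infty$. The divergence comes from the antisymmetric bilinear expression $a$, which has a symmetric companion $b$. For $V=[-T,T]$ and coupling constants $\lambda>0$, $\kappa\ge0$, let
\begin{equation}\label{eq:model}
d\proba_{V,\rho}=\frac1{Z_{V,\rho}}\exp\Big\{-\half\sum_{i<l}\Big(\lambda^2\|{\bf 1}_Va(\phi_i,\phi_l)\|_{-r}^2+\kappa^2\|{\bf 1}_Vb(\phi_i,\phi_l)\|_{-r}^2\Big)\Big\}\prod_i d\mu^{\to\rho}(\phi_i).
\end{equation}
Here $\mu^{\to\rho}$ is the cut-off Gaussian measure, $r:=\half-2\alpha$, and $\|\cdot\|_{-r}$ is the homogeneous Sobolev norm of order $-r$. Thus $\|g\|_{-r}^2=c'_\alpha\iint|t_1-t_2|^{-4\alpha}g(t_1)g(t_2)dt_1dt_2$ for $\alpha<1/4$.

In the notation of \cite{MU2}, where $d=2$, one has $a=\partial{\cal A}^+-\partial{\cal A}^-$ and $b=\partial{\cal A}^++\partial{\cal A}^-$. The interaction of that article, with coupling $\lambda_0$, is therefore the case $\lambda=\kappa=\lambda_0/\sqrt2$. The case $\kappa=0$ penalizes the area alone and is invariant under rotations of $\R^d$.

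The main theorem of \cite{MU2} states that the measure and the area converge in law for $\alpha\in(1/8,1/4)$ and $\lambda_0$ small, once a boundary term is added to the exponent. Its proof is a multi-scale cluster expansion. The boundary term serves to dominate low-momentum fields, and $\alpha>1/8$ ensures that only a two-point function needs renormalization. We know of no later improvement; it is quoted with this range in \cite{Xu}. Our first result removes all these restrictions and gives the limit.

Let $W$ be the centered Gaussian process with covariance $({\bf 1}_{[0,s]},{\bf 1}_{[0,t]})_r$, where ${\bf 1}_{[0,t]}:=-{\bf 1}_{[t,0]}$ for $t<0$. It is a multiple of an fBm of index $2\alpha$. All limits below are taken as $|V|\to\infty$ and $\rho\to\infty$, with no relation between the two.

\begin{Theorem}\label{th:1}
Let $\alpha\in(0,\frac14]$, $d\ge2$, $\lambda>0$ and $\kappa\ge0$. Under $\proba_{V,\rho}$ the following convergences in law hold jointly.
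\begin{itemize}
\item[(i)] The field $\phi$ converges to the Gaussian field without cut-off, and $X$ converges to the associated fBm $B$.
\item[(ii)] For $i<l$, $\int_0^\cdot a(\phi_i,\phi_l)\to\lambda^{-1}W_{il}$ and, if $\kappa>0$, $\int_0^\cdot b(\phi_i,\phi_l)\to\kappa^{-1}W'_{il}$. The $W_{il},W'_{il}$ are independent copies of $W$, independent of $\phi$.
\item[(iii)] For $i<l$, $\Area_{il}(s,t)\to\lambda^{-1}(W_{il})_{s,t}+R_{s,t}(\phi_i,\phi_l)$.
\end{itemize}
For every $\gamma\in(0,\alpha)$ and on every compact interval, $X$ converges in the $\gamma$-H\"older norm and the other processes in the $2\gamma$-H\"older norm. All moments of these norms stay bounded.
\end{Theorem}

The goal set in \cite{MU1} is a complete rough path for every Hurst index. Convergence of all iterated integrals is announced there for $\alpha>1/6$ and small coupling, but the argument for orders $\ge3$ is given neither there nor in \cite{MU2}. Our second result shows how far this interaction can go.

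\begin{Theorem}\label{th:2}
Let $d\ge2$, $\lambda>0$ and $\kappa\ge0$.
\begin{itemize}
\item[(i)] If $\alpha\le\frac16$, then for all $s<t$ and $i\neq l$, $\big|\int_s^t(X_l)_{s,u}^2\,dX_i(u)\big|\to\infty$ in probability under $\proba_{V,\rho}$.
\item[(ii)] If $\frac16<\alpha\le\frac14$, the iterated integrals of $X$ of order $\le3$ converge in law, jointly with the processes of Theorem \ref{th:1}.
\item[(iii)] Assume in addition to (ii) that $\kappa=0$, or that $\lambda+\kappa$ is small enough. Then for $\gamma\in(\frac16,\alpha)$ the canonical lift of $X$ converges in law, in the $\gamma$-H\"older rough path topology on compact intervals, to a geometric rough path over $B$. Its higher levels are obtained from the first two by eq.\ (\ref{eq:limit}).
\end{itemize}
\end{Theorem}

In case (iii), the continuity theorems of rough path theory \cite{FV} give the convergence in law of iterated integrals of all orders, and of solutions of equations driven by $X$ along $C_b^\infty$ vector fields.

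Two questions are left open. We do not prove (iii) for $\kappa>0$ and large couplings; the missing bound concerns a single type of fourth-order bracket, see \S4.4. We also do not study the interactions of higher degree which one might add for $\alpha\le1/6$.

\medskip

The idea of the proof is as follows. Since $a$ and $b$ are bilinear, each component $\phi_i$ is Gaussian when the others are fixed. The joint conditional covariance of $\phi_i$ and of the penalized fields is then an {\em orthogonal projection}, onto the graph of a random operator. This gives bounds uniform in $V$ and $\rho$. Theorem \ref{th:1} amounts to saying that the projection tends to the identity, i.e.\ that the graph becomes dense. This happens because the other components stay rough.

The covariance of $W$ is the one predicted by the formal bubble series of \cite{MU1,MU2}. Our a priori bounds are of the same kind as the Gaussian bounds for charged gases \cite{FP}. The density argument resembles the uniqueness of the Gubinelli derivative along a truly rough path \cite{FS}. The use of a Poincar\'e inequality to bound iterated integrals inductively comes from \cite{LOTT,GK}, and Lemma \ref{lem:gap} is a variant of the Dobrushin-type argument of \cite{Wu}.

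\medskip

The article is organized as follows. Section 1 collects estimates on multiscale Gaussian fields. Section 2 describes the conditional laws. Theorem \ref{th:1} is proved in section 3 and Theorem \ref{th:2} in section 4. A list of notations closes the text.

We write $\esper$ for Gaussian expectations and $\langle\cdot\rangle$ for expectations under $\proba_{V,\rho}$. Constants $K$ may change from line to line, but never depend on $V$, on $\rho$ or on a scale index.

\section{Multiscale Gaussian fields}

\subsection{Scales and function spaces}

We use the decomposition of \cite{MU2}. Fix $M>1$ and a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-M,M]$. Put $\chi^j(\xi)=\chi(M^{-j}\xi)-\chi(M^{1-j}\xi)$ and
\[
C_j(t):=\int e^{{\rm i}t\xi}\chi^j(\xi)|\xi|^{-1-2\alpha}d\xi=M^{-2\alpha j}C_0(M^jt).
\]
The function $C_0$ belongs to the Schwartz class.

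\begin{Definition}[Gaussian measures]
Let $\Omega$ be the space of families $\psi=(\psi^j)_{j\in\Z}$ of $C^1$ functions on $\R$, with the topology of locally uniform convergence of each $\psi^j$ and $\partial\psi^j$. Under $\mu$ the components are independent, centered stationary Gaussian processes with covariances $C_j$. The measure $\mu^{\to\rho}$ is obtained by setting the components $j>\rho$ to zero. The {\em path} of $\psi$ is $\bar\psi(t):=\sum_j\psi^j_{0,t}$.
\end{Definition}

Under $\mu$ the path is an fBm, up to a constant factor which we keep. The Cameron--Martin space of $\mu$ is $\HH=\bigoplus_j\HH_j$, and that of $\mu^{\to\rho}$ is $\HH^{\to\rho}=\bigoplus_{j\le\rho}\HH_j$. Their norm is denoted by $\|\cdot\|$. An element $h^j\in\HH_j$ has its spectrum in $\{M^{j-1}\le|\xi|\le M^{j+1}\}$, and
\begin{equation}\label{eq:CM}
\begin{split}
\|h^j\|_{L^2}+M^{-j}\|\partial h^j\|_{L^2}&\le KM^{-j(\alpha+1/2)}\|h^j\|,\\
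\|h^j\|_{L^\infty}+M^{-j}\|\partial h^j\|_{L^\infty}&\le KM^{-j\alpha}\|h^j\|.
\end{split}
\end{equation}

\begin{Definition}[wavelets]
Let $\eta_{j,t}:=M^{\alpha j}C_j(\cdot-t)\in\HH_j\subset\HH$, so that $(u,\eta_{j,t})=M^{\alpha j}u^j(t)$ for $u\in\HH$. Enumerate the $\eta_{j,t}$ with $t$ rational, and let $\DD_q$ be the span of the first $q$ of them.
\end{Definition}

The union of the $\DD_q$ is dense in $\HH$.

Given $\gamma\in(0,\alpha)$ and a compact interval $J\ni0$, put $w_j:=M^{-\alpha j+(\alpha-\gamma)|j|}$ and
\[
N(\psi):=\sup_j\ w_j^{-1}\sup_J\big(|\psi^j|+M^{-j}|\partial\psi^j|\big).
\]
By (\ref{eq:CM}), $N(h)\le K\|h\|$. By scaling and stationarity, the $p$-th Gaussian moment of the $j$-th term is at most $KM^{-p(\alpha-\gamma)|j|}(1+M^j)$. Hence $N$ has moments of all orders under $\mu$.

Let $\dot H^{\pm r}$ be the Hilbert spaces with norms $\|g\|_{\pm r}^2=\frac1{2\pi}\int|\hat g(\xi)|^2|\xi|^{\pm2r}d\xi$. They are dual to each other. As $0\le r<\half$, we have continuous inclusions $L^1\cap L^2\subset\dot H^{-r}$ and $\dot H^r\subset L^{1/(2\alpha)}$. Multiplication by the indicator function of an interval is bounded on $\dot H^{\pm r}$, uniformly in the interval (\cite{Str} and scaling).

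If $I$ runs over consecutive intervals of length $\tau$, then
\begin{equation}\label{eq:bessel}
\Big(\sum_I\Big|\int_Ig\Big|^2\Big)^{1/2}\le K\tau^{2\alpha}\|g\|_{-r}.
\end{equation}
Indeed, the Gram matrix of the ${\bf 1}_I$ in $\dot H^r$ has entries $c\,\tau^{4\alpha}(|k+1|^{4\alpha}+|k-1|^{4\alpha}-2|k|^{4\alpha})$, where $k$ is the distance to the diagonal. These are absolutely summable in $k$ because $4\alpha\le1$.

\subsection{The singular part of the L\'evy area}

\begin{Definition}[singular and regular parts]\label{def:ab}
Let $\theta_{jk}$ equal $1$, $\half$ or $0$ according as $j<k$, $j=k$ or $j>k$. For $\psi,\zeta\in\Omega$ put\footnote{We read the definition in \cite[\S1.2]{MU2} as $\partial{\cal A}^+=\sum\theta_{jk}\partial\phi_1^j\phi_2^k$ and $\partial{\cal A}^-=\sum\theta_{jk}\partial\phi_2^j\phi_1^k$, which is what the decomposition of the area requires.}
\[
a(\psi,\zeta):=\sum_{j,k}\theta_{jk}\big(\partial\psi^j\,\zeta^k-\partial\zeta^j\,\psi^k\big),\qquad
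b(\psi,\zeta):=\sum_{j,k}\theta_{jk}\big(\partial\psi^j\,\zeta^k+\partial\zeta^j\,\psi^k\big),
\]
\[
R_{s,t}(\psi,\zeta):=\sum_{j,k}\theta_{jk}\big(\zeta^j_{s,t}\,\psi^k(t)-\psi^j_{s,t}\,\zeta^k(s)\big).
\]
\end{Definition}

For $I=[s,t]$ we also write $R_I$ for $R_{s,t}$, and likewise for other increments.

\begin{Lemma}\label{lem:R}
Let $N(\psi),N(\zeta)<\infty$ and $s,t\in J$.
\begin{itemize}
\item[(i)] One has $|\bar\psi_{s,t}|\le KN(\psi)|t-s|^\gamma$ and $|R_{s,t}(\psi,\zeta)|\le KN(\psi)N(\zeta)|t-s|^{2\gamma}$. Both series converge uniformly in $s,t\in J$ and on sets where $N$ is bounded.
\item[(ii)] If $\psi$ and $\zeta$ vanish above some scale, then $\int_s^t\bar\zeta_{s,u}\,d\bar\psi(u)=\int_s^ta(\psi,\zeta)+R_{s,t}(\psi,\zeta)$.
\item[(iii)] If $h\in\HH$ and $I$ runs over consecutive subintervals of $J$ of length $\tau$, then
\[
\Big(\sum_I|\bar h_I|^2\Big)^{1/2}\le K\|h\|\tau^\gamma,\qquad\Big(\sum_I|R_I(h,\zeta)|^2\Big)^{1/2}\le K\|h\|N(\zeta)\tau^{2\gamma}.
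\]
\end{itemize}
\end{Lemma}

{\bf Proof.} Put $x_j:=\min(1,M^j\tau)$, with $\tau=|t-s|$ in (i). Note that $\sum_{k\ge j}w_k\le Kw_j$.

(i) We have $|\psi^j_{s,t}|\le2N(\psi)w_jx_j$. The two series are thus bounded by multiples of $\sum_jw_jx_j$ and $\sum_jw_j^2x_j$. In each, the scales $j<0$ contribute $O(\tau)$, since $4\alpha-2\gamma<1$. The scales $j\ge0$ contribute $O(\tau^\gamma)$ and $O(\tau^{2\gamma})$ respectively.

(ii) We have
\[
\int_s^t\zeta^k_{s,u}\,d\psi^j(u)=\int_s^t\partial\psi^j\zeta^k-\psi^j_{s,t}\zeta^k(s)=\zeta^k_{s,t}\psi^j(t)-\int_s^t\partial\zeta^k\psi^j.
\]
Give the first form the weight $\theta_{jk}$ and the second the weight $\theta_{kj}$, and sum over $j,k$. All series converge absolutely.

(iii) For $y_I\in I$, $|F(y_I)|^2\le\tau^{-1}\int_IF^2+2\int_I|F\partial F|$. Also $|F_I|^2\le\tau\int_I|\partial F|^2$. With (\ref{eq:CM}) this gives
\[
\Big(\sum_I|h^k(y_I)|^2\Big)^{1/2}\le K\|h\|M^{-\alpha k}x_k^{-1/2},\qquad\Big(\sum_I|h^j_I|^2\Big)^{1/2}\le K\|h\|M^{-\alpha j}x_j^{1/2}.
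\]
Summing the second bound over $j$ proves the first claim. Since $x_j\le x_k$ for $j\le k$, the terms of $R_I(h,\zeta)$ with $j\ge0$ have a total $\ell^2$-norm at most $K\|h\|N(\zeta)\sum_{j\ge0}w_j^2x_j^{1/2}$. This sum is $O(\tau^{2\gamma})$ because $2\gamma<\half$. The terms with $j<0$ are at most $K\|h\|N(\zeta)\tau$ on each $I$, as in (i). Their $\ell^2$-norm is therefore at most $K\|h\|N(\zeta)\tau^{1/2}$. \eop

In particular (\ref{eq:split}) holds. The next lemma is the only Feynman diagram we have to estimate.

\begin{Lemma}[one-loop bound]\label{lem:loop}
If $h\in\HH^{\to\rho}$ and $\phi$ has law $\mu^{\to\rho}$, then
\[
\esper\|{\bf 1}_Va(h,\phi)\|_{-r}^2+\esper\|{\bf 1}_Vb(h,\phi)\|_{-r}^2\le K\|h\|^2.
\]
\end{Lemma}

{\bf Proof.} The factor ${\bf 1}_V$ is a bounded multiplier and may be dropped. Since $2r<1$, for $g\in L^2$ we have
\begin{align*}
\esper\|g\phi^k\|_{-r}^2+M^{-2k}\esper\|g\,\partial\phi^k\|_{-r}^2
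&\le KM^{-k(1+2\alpha)}\int|\hat g(\xi)|^2\int_{|\xi'|\le M^{k+1}}|\xi+\xi'|^{-2r}d\xi'd\xi\\
&\le KM^{-k(1-2\alpha)}\|g\|_{L^2}^2.
\end{align*}
By independence of the scales and (\ref{eq:CM}),
\begin{align*}
\esper\Big\|\sum_{j,k}\theta_{jk}\partial h^j\phi^k\Big\|_{-r}^2&\le K\sum_k\Big(\sum_{j\le k}M^{-(k-j)(1/2-\alpha)}\|h^j\|\Big)^2,\\
\esper\Big\|\sum_{j,k}\theta_{jk}\partial\phi^jh^k\Big\|_{-r}^2&\le K\sum_j\Big(\sum_{k\ge j}M^{-(k-j)(1/2+\alpha)}\|h^k\|\Big)^2.
\end{align*}
Both are at most $K\|h\|^2$ by Young's inequality. \eop

\section{Conditional structure of the model}

For fixed $V$ and $\rho$, the functions $a(\phi_i,\phi_l)$ and $b(\phi_i,\phi_l)$ are bounded on $V$ by a multiple of $N(\phi_i)N(\phi_l)$, where $N$ is taken with $J=V$. So (\ref{eq:model}) defines a probability measure on $\Omega^d$, with a bounded, positive density.

\begin{Definition}[vertex operators]
Fix $i$. For $\psi=(\psi_l)_{l\neq i}$ put
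\[
\Theta_\psi h:=\big(\lambda a(h,\psi_l),\ \kappa b(h,\psi_l)\big)_{l\neq i}.
\]
The $b$-components are omitted if $\kappa=0$. This is an $\R^m$-valued function, with $m=2(d-1)$ or $d-1$. Under $\proba_{V,\rho}$, define
\[
T_i:={\bf 1}_V\Theta_\phi:\HH^{\to\rho}\to(\dot H^{-r})^m,\qquad\|h\|_{(i)}^2:=\|h\|^2+\|T_ih\|_{-r}^2.
\]
Let $P_i$ be the orthogonal projection of $\HH\oplus(\dot H^{-r})^m$ onto the graph of $T_i$. Let $E_i$ be the conditional expectation given $(\phi_l)_{l\neq i}$.
\end{Definition}

\begin{Lemma}[conditional laws and domination]\label{lem:cond}
Under $\proba_{V,\rho}$ the following hold.
\begin{itemize}
\item[(i)] Given $(\phi_l)_{l\ne i}$, the field $\phi_i$ is centered Gaussian with Cameron--Martin norm $\|\cdot\|_{(i)}$. In particular, a measurable linear functional $\Lambda(\phi_i)$ has conditional standard deviation $\sup_h|\Lambda(h)|/\|h\|_{(i)}$.
\item[(ii)] For $z=(u,g)\in\HH\oplus(\dot H^{-r})^m$, the conditional variance of $(u,\phi_i)+(g,T_i\phi_i)_{-r}$ is $\|P_iz\|^2$.
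\item[(iii)] If $\Phi:\Omega^d\to[0,\infty]$ is measurable and convex in each $\phi_i$ separately, then $\langle\Phi\rangle\le\int\Phi\prod_id\mu^{\to\rho}(\phi_i)$.
\item[(iv)] Let $F$ be a $C_b^\infty$ function of finitely many measurable linear functionals of $\phi$. Let $D_hF$ be its derivative when $\phi_i$ is shifted in the direction $h\in\HH^{\to\rho}$. Then $|\langle D_hF\rangle|\le K\|h\|\sup|F|$.
\end{itemize}
\end{Lemma}

{\bf Proof.} The conditional law is proportional to $\exp(-\half\|T_i\phi_i\|_{-r}^2)\,d\mu^{\to\rho}(\phi_i)$. The operator $T_i$ is Hilbert--Schmidt, since $\int\|T_i\phi_i\|_{-r}^2d\mu^{\to\rho}(\phi_i)<\infty$. Take an orthonormal basis of eigenvectors of $T_i^*T_i$, with eigenvalues $\sigma_c\ge0$. In this basis the coordinates of $\phi_i$ are conditionally independent Gaussian variables with variances $(1+\sigma_c)^{-1}$. This proves (i).

For the functional in (ii), $\Lambda(h)$ is the scalar product of $z$ with $(h,T_ih)$, a vector of norm $\|h\|_{(i)}$. So the supremum in (i) is $\|P_iz\|$.

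Since the variances are at most $1$, there is a conditionally independent Gaussian field $\phi_i'$ such that $\phi_i\pm\phi_i'$ both have conditional law $\mu^{\to\rho}$. By convexity, $E_i\Phi\le\int\Phi\,d\mu^{\to\rho}(\phi_i)$. The right-hand side is separately convex in the remaining fields, and (iii) follows by iteration.

Finally, Gaussian integration by parts gives $|E_iD_hF|\le\|h\|_{(i)}\sup|F|$. By (iii) and Lemma \ref{lem:loop}, $\langle\|h\|_{(i)}^2\rangle\le K\|h\|^2$. \eop

By (iii), the laws of $\phi$ are tight in $\Omega^d$ (apply it to local $C^2$ norms of the $\phi_i^j$). Also
\begin{equation}\label{eq:apriori}
\langle|\phi_i^j(x)|^2\rangle+M^{-2j}\langle|\partial\phi_i^j(x)|^2\rangle\le KM^{-2\alpha j},\qquad\langle N(\phi_i)^p\rangle\le K_p.
\end{equation}
By (ii), if $[s,t]\subset V$, then $\lambda\int_s^ta(\phi_i,\phi_l)$ and $\kappa\int_s^tb(\phi_i,\phi_l)$ are conditionally centered Gaussian, with variance at most $\|{\bf 1}_{[s,t]}\|_r^2$. Hence
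\begin{equation}\label{eq:apriori2}
\Big\langle\Big|\lambda\int_s^ta(\phi_i,\phi_l)\Big|^p+\Big|\kappa\int_s^tb(\phi_i,\phi_l)\Big|^p\Big\rangle\le K_p|t-s|^{2\alpha p}.
\end{equation}

\section{Convergence of the L\'evy area}

\subsection{Limit fields}

Fix $i$, and a sequence of cut-offs $|V|,\rho\to\infty$ along which $(\phi_l)_{l\ne i}$ converges in law to some $\psi=(\psi_l)_{l\ne i}$. We denote expectations over $\psi$ by ${\bf E}$. By Fatou's lemma, $\psi$ satisfies (\ref{eq:apriori}).

Let $h$ be a finite combination of wavelets. In $\Theta_\psi h$, keep only the scales of $\psi$ in $[-n,n]$ and multiply by ${\bf 1}_{[-n,n]}$. The result is a continuous function of $\psi$ with values in $L^1\cap L^2$. By (\ref{eq:apriori}) and the rapid decay of $h$, the error tends to $0$ in mean as $n\to\infty$. The same holds for $\Theta_\phi h$, and for $T_ih$ when $V\supset[-n,n]$, uniformly in the cut-offs. Therefore
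\begin{equation}\label{eq:conv}
\Theta_\phi h\ \mbox{ and }\ T_ih\ \mbox{ converge in law to }\Theta_\psi h\mbox{ in }L^1\cap L^2.
\end{equation}
This holds jointly for finitely many $h$. By Lemma \ref{lem:R} (i), it also holds jointly with the locally uniform convergence $X_l\to\bar\psi_l$. The same bounds show that $t\mapsto\Theta_\psi\eta_{j,t}\in L^1\cap L^2$ is continuous in probability.

Put
\[
G_{j,t}:=M^{2\alpha j}\Theta_\psi\eta_{j,t},\qquad Y_{j,t}:=\int G_{j,t}(x)dx\in\R^m,\qquad\omega_j(x):=\frac{M^j}{(1+M^j|x|)^2}.
\]
In $G_{j,t}$, the function $\partial\eta_{j,t}$ multiplies the $\psi_l^k$ with $k\ge j$, and $\eta_{j,t}$ multiplies the $\partial\psi_l^k$ with $k\le j$. Summing (\ref{eq:apriori}) over these scales gives
\begin{equation}\label{eq:G}
({\bf E}|G_{j,t}(x)|^2)^{1/2}\le K\omega_j(x-t).
\end{equation}

The next lemma says that the interaction cannot make $\psi$ degenerate at small scales. The vector $v$ in it may depend on $\psi$ in an arbitrary way.

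\begin{Lemma}[roughness]\label{lem:rough}
Fix $t\in\R$. If $v$ is a random vector in $\R^m$ such that $v\cdot Y_{j,t}\to0$ in probability as $j\to+\infty$, then $v=0$ a.s.
\end{Lemma}

{\bf Proof.} First compute $Y_{j,t}$ with Gaussian fields $\phi_l$ in place of $\psi_l$. Let $y_l^k:=M^{2\alpha j}\int\partial\eta_{j,t}\,\phi_l^{j+k}$. These variables are independent. Their variances do not depend on $j$, and are proportional to $\int\xi^2\hat C_0^2\hat C_k\,d\xi$. This vanishes for $|k|\ge2$. It is positive for $|k|\le1$, because $\chi^0\chi^1=\chi(1-\chi)$ on $[1,M]$. By integration by parts, the components of $Y_{j,t}$ are
\[
\lambda(y_l^{-1}+y_l^0+y_l^1)\quad\mbox{and}\quad\kappa(y_l^1-y_l^{-1}),\qquad l\ne i.
\]

Let $Z_j$ be the $m\times m$ matrix with rows $Y_{j+3,t},Y_{j+6,t},\ldots,Y_{j+3m,t}$. Different rows involve different scales. So for $\rho>j+3m$, the Gaussian law of $Z_j$ is non-degenerate on $\R^{m^2}$ and independent of $j$. Consequently, for each entry $c$ there is a Cameron--Martin shift of norm at most $K$ which increases this entry by $1$ and leaves the others unchanged. Lemma \ref{lem:cond} (iv), applied to each component $l\ne i$, yields
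\begin{equation}\label{eq:ibp}
|\langle\partial_c\Phi(Z_j)\rangle|\le K\sup|\Phi|,\qquad\Phi\in C_b^\infty(\R^{m^2}).
\end{equation}

By (\ref{eq:conv}), this inequality passes to the matrices $Z_j$ built from $\psi$. These are tight by (\ref{eq:G}). Let $(Z,v')$ be a limit in law of $(Z_j,v)$ along a subsequence $j\to\infty$. Then $Zv'=0$, and $Z$ also satisfies (\ref{eq:ibp}). A finite measure satisfying such an inequality for every $c$ is absolutely continuous (Malliavin's lemma, \cite[Lemma 2.1.1]{Nua}). Hence $Z$ is a.s.\ invertible and $v'=0$. Since $v$ has the law of $v'$, the lemma follows. \eop

\begin{Lemma}[small-scale expansion]\label{lem:exp}
Let $u\in\HH$ and $f\in(\dot H^r)^m$ be random, and put
\begin{equation}\label{eq:Lambda}
\Lambda(h):=(u,h)+\int f\cdot\Theta_\psi h.
\end{equation}
Then for almost every $t$, $M^{2\alpha j}\Lambda(\eta_{j,t})-f(t)\cdot Y_{j,t}\to0$ in probability as $j\to+\infty$.
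\end{Lemma}

{\bf Proof.} Choose a jointly measurable version of $f$. The difference equals
\[
M^{3\alpha j}u^j(t)+\int(f(x)-f(t))\cdot G_{j,t}(x)dx.
\]
By (\ref{eq:CM}), $\sum_{j\ge0}\|M^{3\alpha j}u^j\|_{L^2}^2\le K\sum_{j\ge0}M^{-2rj}\|u^j\|^2$, which is finite since $\alpha\le1/4$. So for each sample the first term tends to $0$ for almost every $t$.

The square of the second term is at most
\[
\int|f(x)-f(t)|^2\omega_j(x-t)dx\ \cdot\ \int\frac{|G_{j,t}(x)|^2}{\omega_j(x-t)}dx.
\]
Since $f\in L^{1/(2\alpha)}$, for each sample the first factor tends to $0$ at the common Lebesgue points of $f$ and $|f|^2$ \cite[Ch.\ III]{Ste}. The second factor has bounded expectation by (\ref{eq:G}). Fubini's theorem concludes the proof. \eop

\subsection{Density of the graph}

\begin{Proposition}\label{prop:dense}
For every $i$ and every $z\in\HH\oplus(\dot H^{-r})^m$, $\langle\|z-P_iz\|^2\rangle\to0$ as $|V|,\rho\to\infty$.
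\end{Proposition}

{\bf Proof.} By tightness it is enough to argue along a sequence as in \S3.1. Let ${\cal G}_q:=\{(h,\Theta_\psi h):h\in\DD_q\}$, and let ${\cal G}$ be the closure of $\bigcup_q{\cal G}_q$. Let $(u,g)$ be the component of $z$ orthogonal to ${\cal G}$. It is measurable, being the limit of the components orthogonal to ${\cal G}_q$. Let $f\in(\dot H^r)^m$ represent the linear form $(g,\cdot)_{-r}$.

The functional (\ref{eq:Lambda}) vanishes on every $\DD_q$. By continuity in probability, $\Lambda(\eta_{j,t})=0$ a.s.\ for each real $t$. Lemmas \ref{lem:exp} and \ref{lem:rough} give $f(t)=0$ a.s.\ for almost every $t$. So $g=0$. Then $u$ is orthogonal to every $\DD_q$, and $u=0$. Thus $z\in{\cal G}$ a.s.

For $\rho$ large, $\|z-P_iz\|$ is at most the distance from $z$ to $\{(h,T_ih):h\in\DD_q\}$. This distance is a bounded, continuous function of the restriction of $T_i$ to $\DD_q$. By (\ref{eq:conv}),
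\[
\limsup\ \langle\|z-P_iz\|^2\rangle\le{\bf E}\,{\rm dist}(z,{\cal G}_q)^2.
\]
The right-hand side tends to $0$ as $q\to\infty$, by dominated convergence. \eop

{\bf Proof of Theorem \ref{th:1}.} Let $F_i$ be a finite real linear combination of the variables
\[
\phi_i^j(t),\qquad\lambda\int_0^ta(\phi_i,\phi_l),\qquad\kappa\int_0^tb(\phi_i,\phi_l)\qquad(l>i).
\]
For large cut-offs, $F_i=(u_i,\phi_i)+(g_i,T_i\phi_i)_{-r}$ for a fixed, deterministic $z_i=(u_i,g_i)$. By the definition of $W$, $\|z_i\|^2$ is the variance of $F_i$ under the claimed limit law. Lemma \ref{lem:cond} and Proposition \ref{prop:dense} give
\[
E_ie^{{\rm i}F_i}=e^{-\|P_iz_i\|^2/2}\longrightarrow e^{-\|z_i\|^2/2}\quad\mbox{in mean}.
\]
The variables $F_{i+1},\ldots,F_d$ do not depend on $\phi_i$. Applying $E_1,\ldots,E_d$ in turn, we obtain
\[
\langle e^{{\rm i}(F_1+\cdots+F_d)}\rangle\longrightarrow\prod_ie^{-\|z_i\|^2/2}.
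\]
This identifies the finite-dimensional limits. Tightness follows from section 2, by (\ref{eq:apriori2}) and Kolmogorov's criterion. So $\phi$ and the processes in (ii) converge jointly.

By Lemma \ref{lem:R} (i), $X$ and $R$ are limits of continuous functions of $\phi$, uniformly on sets where $N$ is bounded. With (\ref{eq:apriori}) and (\ref{eq:split}), this gives (i) and (iii) in the locally uniform topology.

The same estimates bound all moments of the H\"older norms, for every $\gamma<\alpha$. Bounded sets for one exponent are relatively compact for any smaller one. So the convergence holds in the H\"older norms. \eop

\section{Higher-order iterated integrals}

\subsection{Divergence for $\alpha\le1/6$}

{\bf Proof of Theorem \ref{th:2} (i).} We now know that the limit field $\psi$ of \S3.1 is Gaussian, with $\bar\psi_l=B_l$. Put
\[
\Lambda_3(h):=\int_s^t(B_l)_{s,y}^2\,d\bar h(y),\qquad\Sigma_q:=\sup_{h\in\DD_q\setminus\{0\}}\frac{|\Lambda_3(h)|}{(\|h\|^2+\|\Theta_\psi h\|_{-r}^2)^{1/2}}.
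\]
The integral in the theorem is linear in $\phi_i$, hence conditionally centered Gaussian. By Lemma \ref{lem:cond} (i) and (\ref{eq:conv}), its conditional standard deviation is bounded below by a variable which converges in law to $\Sigma_q$. It therefore suffices to prove that the event ${\cal E}:=\{\sup_q\Sigma_q<\infty\}$ is negligible.

On ${\cal E}$, the Riesz theorem provides $(u,f)$ such that $\Lambda_3$ agrees with the functional (\ref{eq:Lambda}) on every $\DD_q$. By continuity, the two also agree a.s.\ on ${\cal E}$ at each $\eta_{j,x}$. The pair $(u,f)$ is measurable, as a limit of finite-dimensional Riesz representatives. Set $(u,f)=0$ outside ${\cal E}$.

Fix $x\in(s,t)$. In $M^{2\alpha j}\Lambda_3(\eta_{j,x})$ we may extend the integral to $\R$, with an error tending to $0$ in mean. Expand
\[
(B_l)_{s,y}^2=(B_l)_{s,x}^2+2(B_l)_{s,x}(B_l)_{x,y}+(B_l)_{x,y}^2.
\]
The first term contributes $0$, and the third $O(M^{-\alpha j})$ in mean. For the second, integration by parts gives $\int(B_l)_{x,y}\,\partial\eta_{j,x}(y)dy=\int a(\eta_{j,x},\psi_l)$. Let $\varepsilon\in\R^m$ be the basis vector of the component $\lambda a(\cdot,\psi_l)$. We have shown that
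\[
M^{2\alpha j}\Lambda_3(\eta_{j,x})-2\lambda^{-1}(B_l)_{s,x}\,\varepsilon\cdot Y_{j,x}\to0\quad\mbox{in probability}.
\]

Compare this with Lemma \ref{lem:exp}, and apply Lemma \ref{lem:rough} to $v={\bf 1}_{\cal E}\,(f(x)-2\lambda^{-1}(B_l)_{s,x}\varepsilon)$. It follows that, a.s.\ on ${\cal E}$, $B_l-B_l(s)$ coincides almost everywhere on $(s,t)$ with an element of $\dot H^r$. Since $0<r<1$, the integral
\[
\iint_{(s,t)^2}\frac{|B_l(x)-B_l(y)|^2}{|x-y|^{1+2r}}\,dx\,dy
\]
is finite a.s.\ on ${\cal E}$. It is the square of a measurable seminorm of a Gaussian process. If it were finite with positive probability, it would be integrable, by the zero-one law and Fernique's theorem \cite{Bog}. But its expectation is a multiple of $\iint|x-y|^{6\alpha-2}dxdy$, which is infinite for $\alpha\le1/6$. \eop

\subsection{Derivatives of iterated integrals}

From now on $\frac16<\gamma<\alpha\le\frac14$ and $J\subset V$. Let $\X_{s,t}=1+\X^1_{s,t}+\cdots+\X^5_{s,t}$ be the signature of $X$ in the tensor algebra truncated at degree $5$, where
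\[
\X^n_{s,t}=\int_{s<u_1<\cdots<u_n<t}dX(u_1)\otimes\cdots\otimes dX(u_n).
\]
Its logarithm $L_{s,t}=\sum_nL^n_{s,t}$ is a Lie polynomial in the basis $e_1,\ldots,e_d$ of $\R^d$. Put
\[
Q_n:=1+\max_{n'\le n}\ \sup_{s<t\ {\rm in}\ J}\frac{|\X^{n'}_{s,t}|}{|t-s|^{n'\gamma}}.
\]
Fix $[s,t]\subset J$. Let ${\cal I}_\nu$ be its partition into $2^\nu$ intervals of length $\tau_\nu=2^{-\nu}(t-s)$, and let $F^n_\nu:=\sum_{I\in{\cal I}_\nu}L^n_I$.

For a functional $F$, put $|D^iF|:=\sup_h|D_hF|/\|h\|_{(i)}$, where $h\in\HH^{\to\rho}$ shifts $\phi_i$. This is the length of the gradient for the conditional Gaussian law.

\begin{Lemma}\label{lem:der}
For $3\le n\le5$,
\[
|D^iF^n_\nu|\le U\,2^{-\nu(n\gamma-1/2)}|t-s|^{n\gamma},
\]
where $U$ is a polynomial in $Q_{n-1}$ and the $N(\phi_l)$ whose coefficients do not depend on $V,\rho,s,t,\nu$.
\end{Lemma}

{\bf Proof.} The letter $U$ denotes any such polynomial. By variation of constants, $D_h\X_{u,v}=\Gamma_{u,v}\X_{u,v}$, where
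\[
\Gamma_{u,v}:=\int_u^v\X_{u,x}\,e_i\,\X_{u,x}^{-1}\,d\bar h(x).
\]
Let $\Gamma^k$ be the component of degree $k$, and $g_k(\nu):=(\sum_{I\in{\cal I}_\nu}|\Gamma^k_I|^2)^{1/2}$. We claim that
\begin{equation}\label{eq:g}
g_k(\nu)\le U\|h\|_{(i)}\tau_\nu^{k\gamma},\qquad1\le k\le n.
\end{equation}

We have $\Gamma^1_I=\bar h_Ie_i$. By Lemma \ref{lem:R} (ii),
\[
\Gamma^2_I=\sum_{l\neq i}\Big(\int_Ia(h,\phi_l)+R_I(h,\phi_l)\Big)[e_l,e_i].
\]
For $k=1,2$, the claim thus follows from Lemma \ref{lem:R} (iii), from (\ref{eq:bessel}), and from $\lambda\|{\bf 1}_Va(h,\phi_l)\|_{-r}\le\|h\|_{(i)}$. This last bound is what the interaction provides.

Let $k\ge3$. Chen's relation gives $\Gamma_{u,v}=\Gamma_{u,x}+\X_{u,x}\Gamma_{x,v}\X_{u,x}^{-1}$. Take for $x$ the midpoint of each interval and use (\ref{eq:g}) in lower degrees. This yields
\[
g_k(\nu)\le\sqrt2\,g_k(\nu+1)+U\|h\|_{(i)}\tau_\nu^{k\gamma}.
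\]
At fixed $\rho$ the paths $X$ and $\bar h$ are $C^1$, so $2^{\nu/2}g_k(\nu)\to0$ as $\nu\to\infty$. Iterating the inequality gives a geometric series of ratio $2^{1/2-k\gamma}<1$, which proves (\ref{eq:g}).

Finally, $D_hL^n_I$ is a sum of products, each made of one factor $\Gamma^k_I$ and of components of $\X_I$ of total degree $n-k$. By (\ref{eq:g}) and the Cauchy--Schwarz inequality, $|D_hF^n_\nu|\le U\|h\|_{(i)}2^{\nu/2}\tau_\nu^{n\gamma}$. \eop

\subsection{A spectral gap at small coupling}

\begin{Lemma}\label{lem:gap}
If $\lambda+\kappa$ is smaller than a constant depending only on $\alpha,d,M,\chi$, then for all $V,\rho$ and all $F\in L^2(\proba_{V,\rho})$,
\[
\Var\,F\le2\sum_i\langle(F-E_iF)^2\rangle.
\]
\end{Lemma}

{\bf Proof.} Choose an orthonormal basis of $\HH^{\to\rho}$. We first keep only the first $q$ coordinates $x_i\in\R^q$ of each $\phi_i$. The density is then proportional to
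\[
\exp\Big(-\half\sum_i|x_i|^2-\half\sum_{i<l}\|\beta(x_i,x_l)\|_{-r}^2\Big),\qquad\beta:={\bf 1}_V(\lambda a,\kappa b).
\]
By Lemma \ref{lem:loop}, the Hilbert--Schmidt norm of $\beta(\cdot,v)$ is at most $\delta|v|$, where $\delta=K(\lambda+\kappa)$ and $K$ does not depend on $q$ or on the couplings.

Let $F$ be smooth, with all derivatives of polynomial growth. This class is stable under the $E_i$. For $l\ne i$ and $v\in\R^q$,
\[
v\cdot\nabla_lE_iF=E_i(v\cdot\nabla_lF)-{\rm Cov}_i\big(F,(\beta(x_i,x_l),\beta(x_i,v))_{-r}\big),
\]
where ${\rm Cov}_i$ is the conditional covariance. Conditionally, $x_i=Sy$ with $y$ standard Gaussian and $S=(1+T_i^*T_i)^{-1/2}$. Both $S$ and $\beta(S\,\cdot,x_l)$ have operator norm at most $1$. So the second argument of the covariance is a quadratic form in $y$ with Hilbert--Schmidt norm at most $\delta|v|$, and its variance is at most $2\delta^2|v|^2$. The Gaussian Poincar\'e inequality gives $\Var_iF\le E_i|\nabla_iF|^2$. Hence
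\[
\|\nabla_lE_iF\|_{L^2}\le\|\nabla_lF\|_{L^2}+\sqrt2\,\delta\|\nabla_iF\|_{L^2}\quad(l\ne i),\qquad\nabla_iE_iF=0.
\]

Put $[F]:=\sum_l\|\nabla_lF\|_{L^2}$ and $\Pi:=\frac1d\sum_iE_i$. Then $[\Pi F]\le\frac{d-1}d(1+\sqrt2\delta)[F]$. For $\delta$ small this is at most $\vartheta[F]$, where $\vartheta:=1-\frac1{2d}$. The operator $\Pi$ is self-adjoint with spectrum in $[0,1]$, and
\[
\langle F\,\Pi^{2n}(1-\Pi)F\rangle=\frac1d\sum_i\langle\Var_i\,\Pi^nF\rangle\le[\Pi^nF]^2\le\vartheta^{2n}[F]^2.
\]
Letting $n\to\infty$ shows that $\Pi$ has no spectrum in $(\vartheta,1)$. Its fixed vectors are the constants. Therefore $\frac1{2d}\Var\,F\le\langle F(1-\Pi)F\rangle$, which implies
\[
\Var\,F\le2\sum_i\langle(F-F_i)^2\rangle
\]
whenever each $F_i$ does not depend on $x_i$.

As $q\to\infty$, the densities with respect to the Gaussian measure converge in $L^1$. So the last inequality holds under $\proba_{V,\rho}$ for bounded $F,F_i$ depending on finitely many coordinates. It extends to $L^2$ by density. Now take $F_i=E_iF$. \eop

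\subsection{Final bounds}

{\bf Proof of Theorem \ref{th:2} (ii) and (iii).} Let $3\le n\le5$, with $n=3$ in case (ii). Assume inductively that $Q_{n-1}$ has bounded moments for every $\gamma<\alpha$. For $n=3$ this is Theorem \ref{th:1}. We shall prove that, for all $p$ and all $\gamma\in(\frac16,\alpha)$,
\begin{equation}\label{eq:final}
\|F^n_\nu\|_{L^p}\le K_p\,2^{-\nu(n\gamma-1/2)}|t-s|^{n\gamma}.
\end{equation}
Let $F$ be the coefficient in $F^n_\nu$ of a word $e_{i_1}\otimes\cdots\otimes e_{i_n}$. It is a polynomial functional of $\phi$. By Lemma \ref{lem:der}, each $|D^iF|$ satisfies the bound (\ref{eq:final}).

\medskip

{\em First step (some letter $i$ occurs an odd number of times).} Then $F$ is odd in $\phi_i$, so $E_iF=0$. For any Gaussian measure, the $L^p$ norm of a centered functional is at most $K_p$ times the $L^p$ norm of its Cameron--Martin gradient \cite{Pis}. Applied to the conditional law, this gives $\|F\|_{L^p}\le K_p\|\,|D^iF|\,\|_{L^p}$, as required. This step covers all words of length $3$ or $5$, for all couplings.

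\medskip

{\em Second step (the remaining words).} Here $n=4$. A Lie polynomial has no component on $e_i^{\otimes4}$, so we may assume that the word has two letters $i$ and two letters $l\neq i$. The Lie polynomials of this multidegree are the multiples of $[e_i,[e_l,[e_i,e_l]]]$. By the Jacobi identity this bracket equals $[e_l,[e_i,[e_i,e_l]]]$, so it changes sign when $i$ and $l$ are exchanged. Hence $F$ is odd under the exchange of $\phi_i$ and $\phi_l$.

Suppose that $\kappa=0$. Since $a$ is antisymmetric, $\sum_{i<l}\|{\bf 1}_Va(\phi_i,\phi_l)\|_{-r}^2$ is invariant under the orthogonal group of $\R^d$, and so is $\proba_{V,\rho}$. The exchange is a reflection of $\R^d$. So there is an orthogonal map $O$ such that $F\circ O$ is odd in $\phi_i$. This variable has the law of $F$ and is a fixed linear combination of coefficients of $F^4_\nu$. The first step applies to it.

Suppose instead that $\lambda+\kappa$ is small. The exchange preserves $\proba_{V,\rho}$, so $\langle F\rangle=0$. Apply Lemma \ref{lem:gap} and the conditional Poincar\'e inequality to the power $F^k$:
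\[
\langle F^{2k}\rangle\le\langle F^k\rangle^2+2k^2\sum_i\langle F^{2k-2}|D^iF|^2\rangle.
\]
H\"older's inequality and induction over $k=1,2,4,\ldots$ give $\|F\|_{L^p}\le K_p\sum_i\|\,|D^iF|\,\|_{L^p}$.

This proves (\ref{eq:final}). The hypothesis of (iii) is used only in this step.

\medskip

{\em Third step (tightness).} For $\nu=0$, (\ref{eq:final}) reads $\|L^n_{s,t}\|_{L^p}\le K_p|t-s|^{n\gamma}$. Together with the induction hypothesis, this shows that the increments of $t\mapsto\X_{0,t}$ in the step-$n$ nilpotent group have Carnot--Carath\'eodory norm $O(|t-s|^\gamma)$ in every $L^p$. Kolmogorov's criterion for processes in a metric space \cite[Appendix A]{FV} bounds all moments of $Q_n$, for every smaller exponent. This closes the induction. It also gives tightness in the $\gamma$-H\"older topology for every $\gamma<\alpha$.

\medskip

{\em Fourth step (uniqueness of the limit).} Consider any joint limit point. It satisfies Chen's relation and, by Fatou's lemma, the bound (\ref{eq:final}). Since $n\gamma>\half$, $F^n_\nu\to0$ a.s.\ as $\nu\to\infty$. Elements of degree $n$ are central in the algebra truncated at degree $n$. Writing $\pi_n$ for the projection on degree $n$, Chen's relation therefore gives
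\begin{equation}\label{eq:limit}
L^n_{s,t}=\lim_{\nu\to\infty}\pi_n\log\prod_{I\in{\cal I}_\nu}\exp\big(L^1_I+\cdots+L^{n-1}_I\big)\qquad\mbox{a.s.},
\end{equation}
where the product is taken in chronological order.

Each level is thus a fixed measurable function of the first two, whose law is given by Theorem \ref{th:1}. So the limit point is unique. Since $\lfloor1/\gamma\rfloor\le5$, these levels make up the whole rough path in case (iii). It is geometric, being a limit of canonical lifts of $C^1$ paths. \eop

\section{List of notations}

\begin{tabular}{ll}
$\phi_i^j$, $X_i=\bar\phi_i$ & scale components and cut-off path, \S1.1\\
$\HH$, $\eta_{j,t}$, $\DD_q$ & Cameron--Martin space, wavelets and their spans, \S1.1\\
$r=\half-2\alpha$, $N$ & Sobolev index and multiscale seminorm, \S1.1\\
$a$, $b$, $R$ & singular and regular parts of the area, \S1.2\\
$\Theta_\psi$, $T_i$, $P_i$ & vertex operators and projection on the graph, section 2\\
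$E_i$, $\|\cdot\|_{(i)}$ & conditional expectation and Cameron--Martin norm, section 2\\
$\X$, $L$, $Q_n$ & signature, its logarithm and its H\"older norms, \S4.2
\end{tabular}

\end{document}
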